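\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\clip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp frequency of dimension distortion]{Sharp frequency of Sobolev dimension distortion in metric spaces and Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many left cosets of a horizontal subgroup of a Heisenberg group can be sent to sets of a prescribed larger dimension by a supercritical Sobolev mapping. The estimates are sharp for every subgroup and all admissible exponents, in both the Euclidean and the Kor\'anyi metric, and the exceptional set is null in the critical dimension. We also show that the foliation theorem of Balogh, Tyson and Wildrick holds for every Lipschitz foliation of a space supporting a Poincar\'e inequality, with the dimension of the leaves in place of the David--Semmes exponent.
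\end{abstract}

\maketitle

\section{Introduction}

In a family of parallel planes, those whose dimension is raised by a Sobolev mapping are rare. When the integrability exponent $p$ exceeds the dimension $Q$ of the domain, their rarity can be measured by Hausdorff dimension. Balogh, Monti and Tyson \cite{BMT} showed that the translates of an $s$-plane in $\R^Q$ whose images have dimension at least $\alpha$ form a set of dimension at most
\begin{equation}\label{b}
b(s)=(Q-s)-p\left(1-\frac{s}{\alpha}\right),
\end{equation}
and that this is best possible.

Balogh, Tyson and Wildrick \cite[Theorem 1.4]{BTW13} extended the bound $b(s)$ to spaces supporting a Poincar\'e inequality, foliated by the fibers of a \emph{locally David--Semmes $s$-regular} map $\pi\colon X\to W$. Such a map is Lipschitz on compact sets, and locally the preimage of a ball of radius $r$ is covered by $O(r^{-s})$ balls of radius comparable to $r$. The exponent $s$ may exceed the dimension of the leaves, and they asked which estimates hold in that case \cite[Question 7.2]{BTW13}. Our first result removes the covering condition and reaches the endpoint. The terminology is recalled in Section~\ref{setting}.

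\begin{theorem}\label{metric}
Let $X$ be a proper, locally $Q$-homogeneous metric measure space supporting a local $Q$-Poincar\'e inequality, $Q\ge1$, and let $W$ and $Y$ be metric spaces. Let $\pi\colon X\to W$ be Lipschitz on compact sets, and let $f\colon X\to Y$ be continuous with an upper gradient in $L^p_{\rm loc}(X)$. Assume that $0<s<Q<p$ and $s<\alpha\le \frac{ps}{p-Q+s}$. Then for $\cH^{b(s)}$-almost every $a\in W$,
$$\cH^\alpha(f(F))=0\quad\text{for every $F\subseteq\pi^{-1}(a)$ of $\sigma$-finite $\cH^s$ measure.}$$
Moreover, if every leaf $\pi^{-1}(a)$ has dimension at most $s$, then
$$\dim\{a\in W:\dim f(\pi^{-1}(a))\ge\alpha\}\le b(s).$$
\end{theorem}

This contains \cite[Theorem 1.4]{BTW13}, and it proves the estimate proposed in \cite[(7.2)]{BTW13} for all foliations. For constant $\pi$ it is the metric space form of Kaufman's theorem \cite{K00}. Related Fubini-type theorems for Sobolev mappings of Euclidean space appear in \cite{HKK,FKR}.

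By \cite{BMT}, the exponent in Theorem \ref{metric} cannot be lowered in general. It is nevertheless not the right one for the example that motivated the question. Let $\Heis^n$ be the Heisenberg group, so that $Q=2n+2$. Let $\V$ be a horizontal subgroup of dimension $m$, $1\le m\le n$, with vertical complement $\V^\perp$. The left cosets $a*\V$, $a\in\V^\perp$, foliate $\Heis^n$. The parameter space $\V^\perp$ carries both the Euclidean and the Kor\'anyi metric, which we indicate by the subscripts $\R$ and $\Heis$. To our knowledge, the best previous estimate is that of \cite{BTW17}:
\begin{equation}\label{old}
\dim_\R\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}\le\min\left\{b(m),\ \tfrac12\bigl(b(m)+2n-m\bigr)\right\}.
\end{equation}
That paper gives examples in $\Heis^1$ of dimension $b(1)-1$. It leaves open the optimal bound in either metric, as well as the endpoint.

We settle these problems. Write $\clip{t}=\min\{1,\max\{0,t\}\}$, and set
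\begin{equation}\label{betas}
\beta_s=b(s)-\clip{\frac{b(s)-(2n-m-s)}{2}},\qquad s=1,\dots,m,
\end{equation}
\begin{equation}\label{exponents}
\beta=\max_{1\le s\le m}\beta_s,\qquad
\gamma=\max\Bigl(\{b(m)\}\cup\{\beta_s+\clip{\beta_s}:1\le s<m\}\Bigr).
\end{equation}

\begin{theorem}\label{main}
Let $p>Q=2n+2$ and $m<\alpha\le\frac{pm}{p-Q+m}$. Let $Y$ be a metric space, and let $f\colon\Heis^n\to Y$ be continuous with an upper gradient in $L^p_{\rm loc}(\Heis^n)$. Then the set $E=\{a\in\V^\perp:\cH^\alpha(f(a*\V))>0\}$ satisfies
$$\cH^\beta_\R(E)=0\quad\text{and}\quad\cH^\gamma_\Heis(E)=0.$$
Moreover, the set $\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}$ has Euclidean dimension at most $\beta$ and Kor\'anyi dimension at most $\gamma$.
\end{theorem}

\begin{theorem}\label{sharp}
For all $n,\V,p,\alpha$ as in Theorem \ref{main}, there are $N\in\mathbb N$ and a continuous map $f\colon\Heis^n\to\R^N$ with an upper gradient in $L^p(\Heis^n)$ such that $\{a\in\V^\perp:\dim f(a*\V)\ge\alpha\}$ has Euclidean dimension $\beta$ and Kor\'anyi dimension $\gamma$.
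\end{theorem}

In the first Heisenberg group the two theorems read as follows.

\begin{corollary}\label{H1}
Let $\V$ be a horizontal line in $\Heis^1$, let $p>4$ and $1<\alpha\le\frac p{p-3}$, and put $\theta=p(1-1/\alpha)$. The largest possible Euclidean dimension of $\{a:\dim f(a*\V)\ge\alpha\}$ is
$$\beta=\begin{cases}2-\theta,&0<\theta\le1,\\[2pt] \frac12(3-\theta),&1\le\theta\le3,\end{cases}$$
and its largest possible Kor\'anyi dimension is $3-\theta$.
\end{corollary}

Here \eqref{old} gives $\min\{2-\theta/2,\,3-\theta\}$. The stronger estimate proposed in \cite[(7.1)]{BTW13} reads $2-\theta$ for this foliation. It is therefore true for $\theta\le1$ and false for $1<\theta<3$.

In general, $\beta$ is strictly smaller than the bound \eqref{old} unless $b(m)\le 2n-2m$, in which case the two agree. If $m\le2$, or more generally if $p\ge Q+m-2$, then $\beta=\beta_m$ and $\gamma=b(m)$, so that the Kor\'anyi estimate has exactly the Euclidean form \eqref{b}. For every other $p$ the estimate $b(m)$ is \emph{false} for some $\alpha$. The reason is that a mapping may do better by expanding only an $s$-dimensional plane in each leaf, with $s<m$. For instance, if $n=m=3$, $p=17/2$ and $\alpha=5$, then $b(3)=8/5$ but $\gamma=9/5$. These comparisons are verified in Remark \ref{compare}.

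The proof of Theorem \ref{main} rests on a simple picture. A Kor\'anyi ball of radius $r$ projects to a slab in $\V^\perp$ of width $r$ and thickness $r^2$, and this slab tilts as the ball moves along a leaf. We therefore need moments of the mass that a Frostman measure gives to a randomly tilted slab. This is a question about orthogonal projections onto lines, studied in \cite{K68,DOV} and very recently by Yi \cite{Yi}, who found the sharp exponents. For the endpoint we need an estimate with a specific logarithmic loss, which we prove in Proposition \ref{slab}. The loss is then absorbed by a summation over scales in the spirit of Muckenhoupt--Wheeden \cite{MW} and Hedberg--Wolff \cite{HW}.

The paper is organized as follows. Section \ref{setting} collects definitions and known results, and Section \ref{lipschitz} proves Theorem \ref{metric}. Section \ref{slabs} contains the slab estimate. Theorem \ref{main} is proved in Section \ref{cosets} and Theorem \ref{sharp} in Section \ref{examples}. Section \ref{questions} lists some remaining questions.

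\section{The setting and Morrey's estimate}\label{setting}

We write $B(x,r)$ for an open ball, $\cH^t_\infty$ for Hausdorff content, and $\|\nu\|$ for the total mass of a measure. Dimension always means Hausdorff dimension. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the scales under discussion. Recall that $\cH^t$ and $\cH^t_\infty$ have the same null sets.

We use the conventions of \cite{BTW13}. The measure $\mu$ on the proper space $X$ is a Borel measure, positive and finite on balls. The space is \emph{locally $Q$-homogeneous} if $\mu(B(x,r_2))/r_2^Q\lesssim\mu(B(x,r_1))/r_1^Q$ for $x$ in a compact set and all small $r_1\le r_2$. Then $\mu$ is locally doubling, and $\mu(B(x,r))\gtrsim r^Q$ locally. A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if its integral along each rectifiable curve bounds the distance between the images of the endpoints.

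The local $Q$-Poincar\'e inequality enters only through \emph{Morrey's estimate} \cite{HK,HKST}, in the form \cite[Theorem 3.2]{BTW13}. If $f$ is continuous with upper gradient $g\in L^p_{\rm loc}$, $p>Q$, and $K$ is compact, then there is $\sigma\ge1$ such that
\begin{equation}\label{morrey}
\diam f(B(x,r))\lesssim r\left(\frac1{\mu(B(x,\sigma r))}\int_{B(x,\sigma r)}g^p\,d\mu\right)^{1/p}
\end{equation}
for $x\in K$ and small $r$.

The Heisenberg group is $\Heis^n=\R^{2n}\times\R$ with the law
$$(\zeta,t)*(\zeta',t')=(\zeta+\zeta',\,t+t'+2\omega(\zeta,\zeta')),$$
where $\omega$ is the standard symplectic form. The Kor\'anyi metric is the left-invariant metric $d$ given by the norm $(|\zeta|^4+t^2)^{1/4}$. A ball of radius $r$ has Lebesgue measure $cr^Q$, and \eqref{morrey} holds for all balls. A horizontal subgroup has the form $\V=V\times\{0\}$ with $V$ isotropic, and $\V^\perp=V^\perp\times\R$. Each coset $a*\V$ is isometric to $\R^m$.

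We shall use three standard facts.

\begin{lemma}\label{facts}
Let $W$ and $Z$ be metric spaces and $t\ge0$.
\begin{enumerate}
\item[(a)] Let $\varphi\colon W\to[0,\infty]$. Suppose that for each $\ep>0$ there are countably many sets $A_i$ of diameter at most $\ep$ and numbers $c_i\geq 0$ with $\varphi\le\sum c_i\chi_{A_i}$ and $\sum c_i(\diam A_i)^t\le\ep$. Then $\varphi=0$ $\cH^t$-almost everywhere.
\item[(b)] If a Lipschitz map $Z\to W$ has nonempty fibers of dimension at least $u$ over a set of dimension $t$, then $\dim Z\ge t+u$.
\item[(c)] If $W$ is compact and $\cH^t(W)>0$, then $W$ carries a nonzero finite Borel measure $\nu$ with $\nu(B(a,r))\le r^t$ for all $a$ and $r$.
\end{enumerate}
\end{lemma}

Part (a) follows from the equality of the weighted and upper integrals, and (b) from the coarea inequality; see \cite[2.10.24--25]{Fed} and, for arbitrary metric spaces, \cite{EH}. Part (c) is Frostman's lemma \cite[Theorem 8.17]{Mat}. For $t=0$ one takes a point mass.

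\section{Lipschitz foliations of a metric space}\label{lipschitz}

\begin{proof}[Proof of Theorem \ref{metric}]
Put $h=s/\alpha\in(0,1)$ and $D=s+b(s)=Q-p(1-h)$. The hypotheses give $\alpha<p$, $b(s)\geq0$, and
\begin{equation}\label{identity}
b(s)+\alpha(1-Q/p)=D(1-\alpha/p).
\end{equation}
It suffices to treat sets $F$ contained in a fixed compact set $K$. Let
$$Z=\Bigl\{x\in K:\limsup_{r\to0}r^{-h}\diam f(B(x,r))>0\Bigr\}.$$

First let $F\subseteq K\setminus Z$ with $\cH^s(F)<\infty$, and let $\ep>0$. The sets
$$F_j=\{x\in F:\diam f(B(x,r))\le\ep r^h\text{ for all }r<1/j\}$$
increase to $F$, and $\cH^\alpha(f(F_j))\lesssim\ep^\alpha\cH^s(F)$. Hausdorff measure is continuous along increasing sequences of arbitrary sets, so $\cH^\alpha(f(F))=0$. It remains to prove that $\cH^\alpha(f(Z\cap\pi^{-1}(a)))=0$ for $\cH^{b(s)}$-almost every $a$.

By \eqref{morrey}, the averages of $g^p$ over $B(x,r)$ are unbounded as $r\to0$ when $x\in Z$. Hence $\mu(Z)=0$ by Lebesgue's differentiation theorem. Write $I(x,r)=\int_{B(x,r)}g^p\,d\mu$. By \eqref{morrey} and the lower mass bound, $Z$ is the union over $t=1,\frac12,\frac13,\dots$ of the sets
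$$Z_t=\Bigl\{x\in Z:\limsup_{r\to0}r^{-D}I(x,r)>t\Bigr\}.$$

Fix $t$ and put $\Lambda=5\sigma$. We claim that each $x\in Z_t$ has arbitrarily small radii $r$ with
\begin{equation}\label{radii}
I(x,r)>tr^D\quad\text{and}\quad I(x,\Lambda r)\le\Lambda^{D+1}I(x,r).
\end{equation}
Given $r_0>0$, choose $r_1<r_0$ satisfying the first inequality. If the first inequality holds at $r$ and the second fails, then the first holds at $\Lambda r$. So if no radius $\Lambda^jr_1\le r_0$ satisfies \eqref{radii}, then $I(x,\Lambda r_0)\ge tr_0^{D+1}/r_1$. This is impossible for small $r_1$, which proves the claim.

For a small ball $B=B(x,r)$ satisfying \eqref{radii}, we get from \eqref{morrey} and \eqref{identity} that
$$(\diam\pi(5B))^{b(s)}(\diam f(5B))^\alpha\lesssim r^{D(1-\alpha/p)}I(x,r)^{\alpha/p}\lesssim I(x,r),$$
with a constant depending on $t$. Given $\ep>0$, choose an open set $U\supseteq Z$ with $\int_Ug^p\,d\mu<\ep$. The $5r$-covering theorem gives disjoint balls $B_i\subseteq U$ of this kind, with radii below $\ep$, such that the balls $5B_i$ cover $Z_t$. Then
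$$\cH^\alpha_\infty\bigl(f(Z_t\cap\pi^{-1}(a))\bigr)\le\sum_i(\diam f(5B_i))^\alpha\chi_{\pi(5B_i)}(a),$$
and $\sum_i(\diam f(5B_i))^\alpha(\diam\pi(5B_i))^{b(s)}\lesssim\ep$. By Lemma \ref{facts}(a), the left side above vanishes for $\cH^{b(s)}$-almost every $a$. This proves the first assertion.

For the second, apply the first with exponents $s<s'<\alpha'<\alpha$ close to $s$ and $\alpha$. These are admissible, because \eqref{b} increases with $s$ and decreases with $\alpha$. Every leaf is $\cH^{s'}$-null, and a set of dimension at least $\alpha$ has positive $\cH^{\alpha'}$ measure. Now let $s'\to s$ and $\alpha'\to\alpha$.
\end{proof}

\section{The mass of a typical slab}\label{slabs}

This section is purely Euclidean. Let $B^d$ be the closed unit ball of $\R^d$.

\begin{proposition}\label{slab}
Let $0<\tau\le d$ and $\ell>0$. Let $\lambda$ be a Borel measure on $B^d$ with $\lambda(B(w,\rho))\le\rho^\tau$ for all $w$ and $\rho$. Then for $0<\delta\le1/2$,
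$$N_\delta(\lambda):=\int_{B^d}\!\int\lambda\bigl(\{v:|\xi\cdot(v-w)|\le\delta\}\bigr)^\ell\,d\lambda(w)\,d\xi\ \lesssim\ \delta^{e}\log^\ell(1/\delta)\,\|\lambda\|,$$
where $e=\min_{j=0,1,2,\dots}\bigl(j+\ell\clip{\tau-j}\bigr)$ and the constant depends only on $d,\tau,\ell$.
\end{proposition}

The exponents, and closely related estimates with a loss of $\delta^{-\ep}$, are due to Yi \cite[Theorems 1.6 and 1.8]{Yi}. The proof below combines Kaufman's argument \cite{K68} with the $L^2$ smoothing of the Radon transform, as used in \cite{DOV}, and with slicing by random planes, as used for exceptional sets in \cite{Six}.

Write $\tau=i+\kappa$ with $i$ an integer and $0<\kappa\le1$. Then $e=\min\{\ell,\,i+\ell\kappa,\,i+1\}$. Let $\lambda_\xi$ denote the image of $\lambda$ under $w\mapsto\xi\cdot w$. Let $P_U$ denote orthogonal projection onto a uniformly random $l$-dimensional subspace $U$. We use the elementary bounds
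\begin{equation}\label{transversal}
|\{\xi\in B^d:|\xi\cdot v|\le\delta\}|\lesssim\min\{1,\delta/|v|\},\qquad
\mathbb P(|P_Uv|\le\delta)\lesssim\min\{1,\delta/|v|\}^{l};
\end{equation}
see \cite[Lemma 3.11]{Mat}. Inserting a Gaussian weight and applying Plancherel's theorem shows that every finite measure $\varrho$ on $\R^l$ satisfies
\begin{equation}\label{plancherel}
\int_{|\zeta|\le4/\eta}|\widehat\varrho(\zeta)|^2\,d\zeta\lesssim\eta^{-l}\sum_J\varrho(J)^2,
\end{equation}
where $J$ runs over a grid of cubes of side $\eta$.

Fix a Schwartz function $\Psi$ on $\R$ with $\widehat\Psi=1$ on $[-1,1]$ and $\widehat\Psi=0$ outside $[-2,2]$. Write $\Psi_\eta=\eta^{-1}\Psi(\cdot/\eta)$, and similarly for other functions. Put $\phi=\Psi-\Psi_2$. Then $\widehat\phi$ is supported in $\{1/2\le|\varsigma|\le2\}$.

\begin{lemma}\label{piece}
Let $\lambda$ be as in Proposition \ref{slab}, $\ell>1$ and $0<\eta\le1/2$. Put
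$$T\lambda(\xi,u)=\int\phi\bigl((u-\xi\cdot w)/\eta\bigr)\,d\lambda(w).$$
Then
$$\int_{B^d}\int_\R|T\lambda|^{\ell+1}\,du\,d\xi\lesssim\eta^{2+i}\|\lambda\|\int_\eta^2\rho^{\ell\kappa-2}\,d\rho.$$
\end{lemma}

\begin{proof}
Put $\Gamma(\sigma)=\int_\sigma^2\rho^{\kappa-2}\,d\rho$. We show that for a large constant $C_0$ and all $\eta\le\sigma\le1$,
\begin{equation}\label{level}
\iint\bigl(|T\lambda|-C_0\sigma^\kappa\bigr)_+^2\lesssim\eta^{2+i}\Gamma(\sigma)\|\lambda\|,\qquad
\iint|T\lambda|^2\lesssim\eta^{2+i}\Gamma(\eta)\|\lambda\|.
\end{equation}
This suffices. Indeed, $|t|^{\ell+1}=c\int_0^\infty H^{\ell-2}(|t|-H)_+^2\,dH$, and we may assume $|T\lambda|\le C_0$. Substituting $H=C_0\sigma^\kappa$ and using \eqref{level}, we bound the integral in the lemma by a constant times
$$\eta^{2+i}\|\lambda\|\left(\eta^{\kappa(\ell-1)}\Gamma(\eta)+\int_\eta^1\sigma^{\kappa(\ell-1)}\Gamma(\sigma)\,\frac{d\sigma}\sigma\right).$$
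By Fubini's theorem, both terms in parentheses are $\lesssim\int_\eta^2\rho^{\ell\kappa-2}\,d\rho$.

\emph{Step 1: a good direction of slicing.} Fix $\sigma$. For an $i$-dimensional subspace $U$, put $S_U(w)=\{v:|P_U(v-w)|\le d\eta\}$. By \eqref{transversal} and the growth bound on $\lambda$, the quantities
$$K_U(w)=\lambda\bigl(S_U(w)\cap\overline B(w,\sigma)\bigr),\qquad K_U'(w)=\int_{S_U(w)\setminus\overline B(w,\sigma)}\frac{d\lambda(v)}{|v-w|}$$
have averages over $U$ at most $C\eta^i\sigma^\kappa$ and $C\eta^i\Gamma(\sigma)$, for every $w\in B^d$. Call $(w,U)$ \emph{good} if neither quantity exceeds four times its bound. For each $w$, the probability $\vartheta(w)$ that $(w,U)$ is good is at least $1/2$.

Let $\lambda_U$ be the restriction of $\vartheta^{-1}\lambda$ to the points $w$ for which $(w,U)$ is good. Then $\lambda_U\le2\lambda$, and $\lambda$ is the average of the measures $\lambda_U$. The left sides of \eqref{level} are convex in $\lambda$, so it suffices to bound them for each $\lambda_U$. After a rotation, $U=\{0\}\times\R^i$. We write $w=(w',w'')$ and $\xi=(\xi',\xi'')$ accordingly, and integrate over $B^{d-i}\times B^i$.

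\emph{Step 2: fixed $\xi'$.} Partition $\R^d$ into \emph{cells} $J$, the preimages of a grid of $\eta$-cubes under the map
$$w\mapsto(\xi'\cdot w',w'')\in\R^{1+i}.$$
Let $\lambda'\le\lambda_U$ be a measure, and let $\varrho$ be its image under this map. For $|\xi''|\le1$ we have
\begin{equation}\label{sup}
|T\lambda'(\xi',\xi'',u)|\lesssim\eta^{-i}\max_J\lambda'(J).
\end{equation}
This holds because $\varrho$ lives on $O(\eta^{-i})$ columns of cubes parallel to the first axis, and the suprema of $|\phi((u-\xi\cdot w)/\eta)|$ over the cells of one column have bounded sum.

The Fourier transform of $T\lambda'$ in $u$ is $\eta\widehat\phi(\eta\varsigma)\widehat\varrho(\varsigma,\varsigma\xi'')$. The substitution $\zeta=(\varsigma,\varsigma\xi'')$ and \eqref{plancherel} therefore give
\begin{equation}\label{L2}
\int_{B^i}\int_\R|T\lambda'|^2\,du\,d\xi''\lesssim\eta^{2+i}\int_{|\zeta|\le4/\eta}|\widehat\varrho|^2\lesssim\eta\sum_J\lambda'(J)^2.
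\end{equation}

Call $J$ \emph{heavy} if $\lambda_U(J)>16C\eta^i\sigma^\kappa$, and \emph{light} otherwise. By \eqref{sup}, the light cells contribute at most $C_0\sigma^\kappa$ to $|T\lambda_U|$. If $w$ is a good point of a heavy cell $J$, then $J\subseteq S_U(w)$, and so
$$\lambda_U(J\cap\overline B(w,\sigma))\le2K_U(w)\le\tfrac12\lambda_U(J).$$
Consequently
$$\sum_{J\text{ heavy}}\lambda_U(J)^2\le4\int\lambda\bigl(\{v\in S_U(w)\setminus\overline B(w,\sigma):|\xi'\cdot(v'-w')|\le\eta\}\bigr)\,d\lambda_U(w).$$

\emph{Step 3: integration in $\xi'$.} For $v\in S_U(w)$ we have $\min\{1,\eta/|v'-w'|\}\lesssim\eta/|v-w|$. By \eqref{transversal}, the integral of the last display over $\xi'\in B^{d-i}$ is
$$\lesssim\eta\int K'_U\,d\lambda_U\lesssim\eta^{1+i}\Gamma(\sigma)\|\lambda\|.$$
Together with \eqref{L2}, applied to the heavy part of $\lambda_U$, this gives the first bound in \eqref{level}. For the second, take $\sigma=\eta$ and note that
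$$\sum_{J\text{ light}}\lambda_U(J)^2\lesssim\eta^{i+\kappa}\|\lambda\|\lesssim\eta^{1+i}\Gamma(\eta)\|\lambda\|.\qedhere$$
\end{proof}

One pair of exponents needs a separate argument. It uses a splitting into high and low frequencies, as in \cite{GSW}, and the Blaschke--Petkantschin formula, which also appears in \cite{Yi}.

\begin{lemma}\label{triangles}
Proposition \ref{slab} holds for $\ell=2$ and $\tau=3/2$, that is, $N_\delta(\lambda)\lesssim\delta^2\log^2(1/\delta)\|\lambda\|$.
\end{lemma}

\begin{proof}
Convolving $\lambda$ with the uniform distribution on a $\delta$-ball preserves the growth bound and replaces $\delta$ by $3\delta$. So we may assume that $\lambda$ has a bounded density, supported in $2B^d$. Let $L(w,v)$ be the line through $w$ and $v$, and $L_\ep(w,v)$ its closed $\ep$-neighborhood. The measure
$$d\Theta=|v-w|^{-1}\,d\lambda(v)\,d\lambda(w)$$
has mass $\lesssim\|\lambda\|$.

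Expand the square in $N_\delta$ as an integral over two points $v,\tilde v$, where by symmetry $|\tilde v-w|\le|v-w|$. The set of $\xi\in B^d$ with $|\xi\cdot(v-w)|\le\delta$ and $|\xi\cdot(\tilde v-w)|\le\delta$ has measure
$$\lesssim\frac\delta{|v-w|}\min\left\{1,\frac\delta{\dist(\tilde v,L(w,v))}\right\}.$$
Thus $N_\delta(\lambda)\lesssim\delta^2\sum_\ep\int G_\ep\,d\Theta$, where $G_\ep(w,v)=\lambda(L_\ep(w,v))/\ep$ and the sum runs over $\ep=2^j\delta\in[\delta,8]$. As $G_\ep\lesssim1/\delta$, it suffices to find $C_1$ such that
\begin{equation}\label{weak}
\Theta(\{G_\ep>C_1t\})\lesssim\|\lambda\|/t\qquad\text{for all }t\ge1.
\end{equation}

Put $\eta=t^{-2}$, and let $U$ be a random two-dimensional subspace. By \eqref{transversal}, the average of $\lambda(\{v:|P_U(v-w)|\le\rho\})$ is $\lesssim\rho^{3/2}$. Call $w$ \emph{good} for $U$ if this mass is at most $C\rho^{3/2}(\eta/\rho)^{1/4}$ for every $\rho=2^{-j}\eta$, $j\ge0$. For large $C$, each $w$ is good with probability at least $9/10$. So for each pair $(w,v)$, with probability at least $1/2$ both points are good and good points carry at least half of the mass of $L_\ep(w,v)$.

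Let $\mu$ be the image under $P_U$ of $\lambda$ restricted to the good points. Projection does not increase distances. Hence the left side of \eqref{weak} is at most twice the average over $U$ of
\begin{equation}\label{BP}
\iint_{\{\mu(L_\ep(w,v))>C_1t\ep/2\}}\frac{d\mu(v)\,d\mu(w)}{|v-w|}=c\int_{\mathcal L}\mu_\xi(u)^2\,du\,d\xi.
\end{equation}
Here $\mathcal L=\{(\xi,u)\in S^1\times\R:\mu_\xi([u-\ep,u+\ep])>C_1t\ep/2\}$. The equality is the planar Blaschke--Petkantschin formula: the measure $|v-w|^{-1}dv\,dw$ is obtained by choosing a line and then two points on it.

By construction, $\mu$ gives mass $\lesssim\rho^{5/4}\eta^{1/4}$ to every disc of radius $\rho\le\eta$. Write $\mu_\xi=\mu_\xi*\Psi_\eta+h_\xi$. A strip of width $\eta$ has mass $\lesssim\eta^{1/2}$, so $|\mu_\xi*\Psi_\eta|\lesssim\eta^{-1/2}=t$. By polar coordinates and \eqref{plancherel},
$$\int_{S^1}\|h_\xi\|_2^2\,d\xi\lesssim\int_{|\zeta|\ge1/\eta}\frac{|\widehat\mu(\zeta)|^2}{|\zeta|}\,d\zeta\lesssim\sum_{\rho=2^{-j}\eta}\rho^{1/4}\eta^{1/4}\|\lambda\|\lesssim\frac{\|\lambda\|}t.$$
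If $C_1$ is large, the mean of $|h_\xi|$ over $[u-\ep,u+\ep]$ exceeds $t$ for all $(\xi,u)\in\mathcal L$. Hence $|\mathcal L|\lesssim t^{-3}\|\lambda\|$. It follows that \eqref{BP} is $\lesssim t^2|\mathcal L|+\|\lambda\|/t\lesssim\|\lambda\|/t$, which proves \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slab}]
If $\ell\le1$, then Jensen's inequality and \eqref{transversal} give
$$N_\delta(\lambda)\lesssim\int\left(\int\min\{1,\delta/|v-w|\}\,d\lambda(v)\right)^\ell d\lambda(w)\lesssim\bigl(\delta^{\clip\tau}\log(1/\delta)\bigr)^\ell\|\lambda\|,$$
and $\ell\clip\tau\ge e$.

Now let $\ell>1$ and $q=\ell+1$. We may assume that $\delta$ is a power of $2$. Choose a Schwartz function $\Phi\ge0$ with $\Phi\ge1$ on $[-2,2]$ and $\widehat\Phi$ supported in $[-1,1]$. Then $\Phi_\delta=\Phi_\delta*\Psi_\delta$. By Fubini's theorem and Young's inequality,
$$\int\lambda_\xi([u-\delta,u+\delta])^\ell\,d\lambda_\xi(u)\le\frac1{2\delta}\int\lambda_\xi([u-2\delta,u+2\delta])^q\,du\lesssim\delta^\ell\|\lambda_\xi*\Psi_\delta\|_q^q.$$
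We have $\Psi_\delta=\Psi+\sum\phi_\eta$, summed over the powers of two $\eta\in[\delta,1/2]$. Take norms in $L^q(B^d\times\R)$. Since $q>2$, the Littlewood--Paley inequality in $u$ and Minkowski's inequality give
$$\|\lambda_\xi*\Psi_\delta\|_q^2\lesssim\|\lambda_\xi*\Psi\|_q^2+\sum_\eta\|\lambda_\xi*\phi_\eta\|_q^2.$$
Here $\|\lambda_\xi*\Psi\|_q^q\lesssim\|\lambda\|^q\lesssim\|\lambda\|$. Lemma \ref{piece} gives $\|\lambda_\xi*\phi_\eta\|_q^q\lesssim\eta^{e'-\ell}\|\lambda\|$ with $e'=i+\min\{\ell\kappa,1\}$, except for an additional factor $\log(1/\eta)$ when $\ell\kappa=1$. Since $e=\min\{\ell,e'\}$, we obtain
$$N_\delta(\lambda)\lesssim\delta^e\log^A(1/\delta)\|\lambda\|,\qquad
A=\begin{cases}1,&e'\ne\ell,\\ q/2,&e'=\ell,\ \ell\kappa\ne1,\\ 1+q/2,&e'=\ell,\ \ell\kappa=1.\end{cases}$$
In the first two cases $A\le\ell$. In the third, $\ell=i+1$ is an integer, and $A\le\ell$ as soon as $\ell\ge3$. The only remaining case is $\ell=2$, $\tau=3/2$, which is Lemma \ref{triangles}.
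\end{proof}

\section{Left cosets of horizontal subgroups}\label{cosets}

In this section we prove Theorem \ref{main}. Put
$$k=2n-2m,\qquad\ell=\frac\alpha{p-\alpha},\qquad\text{so that}\qquad b(s)=Q-p+\frac s\ell.$$
The range of $\alpha$ corresponds to $0\le b(m)<Q-m$. The number $\beta_s$ in \eqref{betas} is the unique solution of
\begin{equation}\label{inverse}
\beta_s+\clip{\beta_s-(k+m-s)}=b(s).
\end{equation}
It follows that $0\le\beta\le k+m+1$, and that
\begin{equation}\label{allj}
\beta+\clip{\beta-k-j}\ge b(m)-j/\ell\qquad\text{for }j=0,1,2,\dots.
\end{equation}
For $j<m$ this is \eqref{inverse} together with $\beta\geq\beta_{m-j}$, and for $j\ge m$ the right side is negative.

Unitary maps of $\R^{2n}$ act on $\Heis^n$ by automorphisms that preserve both metrics. We may therefore use coordinates $(x,y,z,t)\in\R^m\times\R^m\times\R^k\times\R$ in which $\V$ is the $x$-plane and the symplectic form is $y\cdot x'-x\cdot y'+\omega(z,z')$. Points of $\V$ are written $x$, and points of $\V^\perp$ are written $a=(y,z,t)$. Then $a*x=(x,y,z,t+2x\cdot y)$, and
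$$(a*x)^{-1}*(a'*x')=\bigl(x'-x,\ y'-y,\ z'-z,\ t'-t+2(x+x')\cdot(y'-y)-2\omega(z,z')\bigr).$$
So if the leaf $a'*\V$ meets $B(a*x,r)$, then $a'$ belongs to the slab
$$S(a,x,r)=\bigl\{a':|y'-y|\le r,\ |z'-z|\le r,\ |t'-t+4x\cdot(y'-y)-2\omega(z,z')|\le3r^2\bigr\}.$$

Fix $R\ge1$, and let $V_R=\{x\in\V:|x|\le R\}$. The function $a\mapsto\cH^\alpha_\infty(f(a*V_R))$ is upper semicontinuous, because an open cover of $f(a*V_R)$ also covers $f(a'*V_R)$ for $a'$ near $a$. Let $\nu$ be a finite, compactly supported Borel measure on $\V^\perp$, and define
$$\Sigma(r)=\int\!\!\int_{V_{R+1}}\nu(S(a,x,r))^\ell\,dx\,d\nu(a).$$
Constants may now depend on $R$, $\nu$ and $f$.

\begin{lemma}\label{reduction}
Suppose that
\begin{equation}\label{criterion}
\Sigma(r)\lesssim r^{\ell b(m)}\log^\ell(1/r)\qquad\text{for }0<r\le1/2.
\end{equation}
Then $\cH^\alpha(f(a*V_R))=0$ for $\nu$-almost every $a$.
\end{lemma}

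\begin{proof}
Let $\tilde\nu$ be the image of $\nu\times dx|_{V_{R+1}}$ under $(a,x)\mapsto a*x$. Then
\begin{equation}\label{shadow}
\tilde\nu(B(a*x,r))\lesssim r^m\nu(S(a,x,r)).
\end{equation}
Choose $p_0\in(Q,p)$ and a large ball $K$. Let $H=M(g^{p_0}\chi_K)^{\alpha/p_0}$, where $M$ is the uncentered Hardy--Littlewood maximal operator of $\Heis^n$. Then $H$ is lower semicontinuous, and $H\in L^{p/\alpha}$ by the maximal theorem. Morrey's estimate with exponent $p_0$ gives
$$(\diam f(B(u,2r)))^\alpha\lesssim r^\alpha\inf_{B(u,r)}H$$
for $u$ in the support of $\tilde\nu$ and $r\le1$.

Cover $a*V_R$ by the balls $B(a*x_i,r)$, where $\{x_i\}$ is a maximal $r$-separated subset of $V_R$. Each of these lies in $B(a*x,2r)$ whenever $|x-x_i|<r/2$. Hence, with $r_j=2^{-j}$,
$$I:=\int\cH^\alpha_\infty(f(a*V_R))\,d\nu(a)\lesssim r_j^{\alpha-m}\int\inf_{B(u,r_j)}H\,d\tilde\nu(u)\qquad\text{for all }j\ge2.$$
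Put $c_j=r_j^{\alpha-m}/(j\log j)$. Since $\sum1/(j\log j)$ diverges, we will have $I=0$ once we show that
\begin{equation}\label{wolff}
\sum_{j\ge2}c_j\int\inf_{B(u,r_j)}H\,d\tilde\nu(u)<\infty.
\end{equation}

For $l\ge0$, let $\Omega_l=\{H>2^l\}$. Then $\inf_BH$ is at most $1$ plus the sum of $2^l$ over those $l$ with $B\subseteq\Omega_l$. Let $\Omega_{l,j}$ be the set of $u$ for which $j$ is the least index $\ge2$ with $B(u,r_j)\subseteq\Omega_l$. As $\alpha>m$, the sequence $c_j$ decays geometrically. So the sum \eqref{wolff} is
$$\lesssim1+\sum_l2^l\sum_jc_j\,\tilde\nu(\Omega_{l,j}).$$

Let $F_j(v)=r_j^{-Q}\tilde\nu(B(v,r_j/2))$. By Fubini's theorem, $\tilde\nu(\Omega_{l,j})$ is at most a constant times the integral of $F_j$ over the $r_j/2$-neighborhood of $\Omega_{l,j}$. The distance from a point of this neighborhood to the complement of $\Omega_l$ is at least $r_j/2$, and it is at most $3r_j$ if $j>2$. For fixed $l$, these neighborhoods therefore lie in $\Omega_l$ and have bounded overlap. With $q=\ell+1$, the exponent conjugate to $p/\alpha$, we get
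$$\sum_l2^l\sum_jc_j\,\tilde\nu(\Omega_{l,j})\lesssim\sum_l2^l\int_{\Omega_l}\sup_jc_jF_j\lesssim\int H\sup_jc_jF_j\le\|H\|_{p/\alpha}\Bigl(\sum_jc_j^q\|F_j\|_q^q\Bigr)^{1/q}.$$
By Fubini's theorem and \eqref{shadow},
$$\|F_j\|_q^q\lesssim r_j^{-Q\ell}\int\tilde\nu(B(u,r_j))^\ell\,d\tilde\nu(u)\lesssim r_j^{(m-Q)\ell}\,\Sigma(r_j).$$
Finally, $(\alpha-m)q+(m-Q)\ell=-\ell b(m)$. So \eqref{criterion} gives
$$c_j^q\|F_j\|_q^q\lesssim\frac{j^\ell}{(j\log j)^{q}}=\frac1{j\log^qj}.$$
This is summable, which proves \eqref{wolff}.
\end{proof}

\begin{lemma}\label{euclid}
If $\nu(B_\R(a,\rho))\lesssim\rho^\beta$ for all $a$ and $\rho$, then \eqref{criterion} holds.
\end{lemma}

\begin{proof}
For $a$ in the support of $\nu$ and $x\in V_{R+1}$, the slab $S(a,x,r)$ lies in $B_\R(a,Cr)$. If $\beta\le k$, this gives $\Sigma(r)\lesssim r^{\ell\beta}$, and $\beta\ge b(m)$ by \eqref{allj}. So assume that $\tau=\beta-k>0$.

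Cover the support of $\nu$ by Euclidean balls $D$ of radius $r$, centered in the support, such that the balls $D^*=(C+1)D$ have bounded overlap. If $D$ has center $(y_0,z_0,t_0)$, define
$$\Lambda(y,z,t)=\frac1{C'r}\bigl(y-y_0,\ t-t_0-2\omega(z_0,z)\bigr)\in\R^{m+1},$$
where $C'\ge5$ is so large that $\Lambda(D^*)\subseteq B^{m+1}$. The preimage in $D^*$ of a ball of radius $\rho\le1$ is covered by $O(\rho^{-k})$ Euclidean balls of radius $\rho r$. Let $\lambda$ be the image under $\Lambda$ of $cr^{-\beta}\nu|_{D^*}$. For a small constant $c$, it satisfies the hypothesis of Proposition \ref{slab} with $d=m+1$ and exponent $\tau$.

Let $a\in D$ and $a'\in S(a,x,r)$. Since $|\omega(z-z_0,z'-z)|\le r^2$, we have
$$|(4x,1)\cdot(\Lambda(a')-\Lambda(a))|\le5r/C'\le r.$$
The same bound holds with $(4x,1)$ replaced by $\xi=\vartheta(4x,1)$, where $\frac12\le(4R+5)\vartheta\le1$. The map $(x,\vartheta)\mapsto\xi$ is injective, takes values in $B^{m+1}$, and has Jacobian comparable to $1$. Hence
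$$\int_D\int_{V_{R+1}}\nu(S(a,x,r))^\ell\,dx\,d\nu(a)\lesssim r^{(\ell+1)\beta}N_r(\lambda)\lesssim r^{\ell\beta+e}\log^\ell(1/r)\,\nu(D^*).$$
By \eqref{allj}, $\ell\beta+e\ge\ell b(m)$. Summing over $D$ completes the proof.
\end{proof}

\begin{lemma}\label{koranyi}
If $\nu(B_\Heis(a,\rho))\le\rho^\gamma$ for all $a$ and $\rho$, then \eqref{criterion} holds.
\end{lemma}

\begin{proof}
Let $\beta'=\max\{\gamma/2,\gamma-1\}$, so that $\beta'+\clip{\beta'}=\gamma$. By \eqref{exponents}, $\beta'\ge\beta_s$ for all $s<m$. For $\varrho\ge1$ and a fixed large $C$, consider the box
$$D(a,r,\varrho)=a*\{(y,z,t):|y|\le r,\ |z|\le r,\ |t|\le C\varrho r^2\}.$$
It lies in a Kor\'anyi ball of radius $\lesssim\sqrt\varrho\,r$, and it is covered by $O(\varrho)$ Kor\'anyi balls of radius $r$. Thus
\begin{equation}\label{box}
\nu(D(a,r,\varrho))\lesssim r^\gamma\varrho^{\min\{1,\gamma/2\}}=r^\gamma\varrho^{\gamma-\beta'}.
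\end{equation}
Taking $\varrho=1/r$ shows that Euclidean balls of radius $r$ have mass $\lesssim r^{\beta'}$.

If $\beta'\ge k+1$, then $\beta'+\clip{\beta'-k}=\gamma\ge b(m)$. So $\beta'\ge\beta_m$ as well, hence $\beta'\ge\beta$, and Lemma \ref{euclid} applies.

Suppose that $\beta'<k+1$. Then $\beta'\ge b(m-1)$. This follows from \eqref{inverse} if $m\ge2$, and from $b(0)<0$ if $m=1$. Fix $a$ and put $c=\min\{1,1/\ell\}$. By Jensen's inequality when $\ell\le1$, and by Minkowski's integral inequality when $\ell>1$,
$$\left(\int_{V_{R+1}}\nu(S(a,x,r))^\ell\,dx\right)^{1/\ell}\lesssim\int\bigl|\{x\in V_{R+1}:a'\in S(a,x,r)\}\bigr|^c\,d\nu(a').$$
Given $a'$, let $\varrho\ge1$ be the least power of two with $|y'-y|\le\varrho r^2$. The set in the last integrand has measure $\lesssim1/\varrho$. It is empty unless $\varrho\le2/r$ and $a'\in D(a,r,\varrho)$. By \eqref{box}, the right side is
$$\lesssim\sum_{\varrho\le2/r}r^\gamma\varrho^{\gamma-\beta'-c}\lesssim\max\{r^\gamma,r^{\beta'+c}\}\log(1/r).$$
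Now $\gamma\ge b(m)$. Also $\beta'+c\ge b(m)$, since $\beta'+1\ge\gamma$ and $\beta'+1/\ell\ge b(m-1)+1/\ell=b(m)$. Raising to the power $\ell$ and integrating in $a$ gives \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $E$ is the union over $R\in\mathbb N$ of the compact sets
$$E_R=\{a\in\V^\perp:|a|\le R,\ \cH^\alpha_\infty(f(a*V_R))\ge1/R\}.$$
Suppose that $\cH^\beta_\R(E_R)>0$ or $\cH^\gamma_\Heis(E_R)>0$. Lemma \ref{facts}(c) then gives a nonzero measure $\nu$ on $E_R$ to which Lemma \ref{euclid} or Lemma \ref{koranyi} applies. This contradicts Lemma \ref{reduction}.

For the last assertion, apply the first with $\alpha'\in(m,\alpha)$ in place of $\alpha$, and use the continuity of $\beta$ and $\gamma$ as functions of $\alpha$.
\end{proof}

\section{Extremal examples}\label{examples}

To build the mappings we use Assouad's snowflake embedding \cite{As}, with summable weights as in \cite{K00} and \cite[Theorem 1.2]{BTW13}.

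\begin{lemma}\label{assouad}
Let $0<h<1$ and $D=Q-p(1-h)$. Let $A\subseteq\Heis^n$ be a nonempty compact set that can be covered by $O(r^{-D})$ balls of radius $r$, for $0<r\le1$. Then there are $N\in\mathbb N$ and a continuous map $f\colon\Heis^n\to\R^N$, with an upper gradient in $L^p(\Heis^n)$, such that $\dim f(F)\ge h^{-1}\dim_\Heis F$ for all $F\subseteq A$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $r_j=2^{-j}$ and choose a maximal $r_j$-separated subset of $A$. By the doubling property, it splits into $20r_j$-separated classes $X_{j,1},\dots,X_{j,M}$, with $M$ independent of $j$. Put
$$\varphi_{j,l}=\max\{0,\,1-\dist(\cdot,X_{j,l})/(2r_j)\},$$
with $\varphi_{j,l}=0$ for an empty class. For a large integer $L$, let $f\colon\Heis^n\to\R^{ML}$ have the coordinates
$$f_{l,i}=\sum_{j\equiv i\ ({\rm mod}\ L)}j^{-2}r_j^h\varphi_{j,l}.$$
Then $f$ is continuous. It has the upper gradient $C\sum_jj^{-2}r_j^{h-1}\chi_{A_j}$, where $A_j$ is the closed $2r_j$-neighborhood of $A$. This belongs to $L^p$, because $r_j^{p(h-1)}|A_j|\lesssim r_j^{p(h-1)+Q-D}=1$.

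Let $u,v\in A$ with $4r_j\le d(u,v)<8r_j$. For some $l$ we have $\varphi_{j,l}(u)\ge1/2$ and $\varphi_{j,l}(v)=0$. Take $i\equiv j$. The terms of $f_{l,i}(u)-f_{l,i}(v)$ with index other than $j$ contribute at most
$$j^{-2}r_j^h\sum_{\iota\ge1}\Bigl(2^{-\iota Lh}+4(1+\iota L)^22^{-\iota L(1-h)}\Bigr)\le\tfrac14j^{-2}r_j^h$$
if $L$ is large. Hence $|f(u)-f(v)|\ge\frac14j^{-2}r_j^h$. So on each subset of $A$ of diameter at most $1/2$, the map $f$ is injective, and its inverse is H\"older continuous with every exponent below $1/h$. The conclusion follows.
\end{proof}

The exceptional sets are built from horizontal fractals of the kind used for dimension comparison in \cite{BTWa}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $s\in\{1,\dots,m\}$ with $b(s)\ge0$. The other values of $s$ do not affect \eqref{exponents}. We construct a set $E_s\subseteq\V^\perp$ and a map $f_s$ such that $\dim f_s(a*\V)\ge\alpha$ for all $a\in E_s$, and
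\begin{equation}\label{goal}
\dim_\R E_s\ge\beta_s,\qquad\dim_\Heis E_s\ge\begin{cases}b(m),&s=m,\\ \beta_s+\clip{\beta_s},&s<m.\end{cases}
\end{equation}
The map with components $f_s$ then has the required properties, the upper bounds being supplied by Theorem \ref{main}.

\emph{Step 1: a family of sets.} For $\tau\in[0,1]$, let $J_\tau=\{j\ge1:\lfloor j\tau\rfloor>\lfloor(j-1)\tau\rfloor\}$. Let $C_\tau\subseteq[0,1]$ consist of the sums $\sum_{j\in J_\tau}\ep_j2^{-j}$ with $\ep_j\in\{0,1\}$. There are $2^{\lfloor j\tau\rfloor}$ choices for the first $j$ digits. By the mass distribution principle, a product of such sets has dimension equal to the sum of the parameters.

Take parameters $\tau_0,\tau_1,\dots,\tau_{m+k}\in[0,1]$. The parameters $\tau_l$, $l\ge1$, correspond to the coordinates of $(y,z)$ in order, and we write $|\tau|=\sum_{l\ge1}\tau_l$. Let $P\subseteq\V^\perp$ be the set of all infinite products
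$$(2^{-1}\ep_1,0)*(2^{-2}\ep_2,0)*\cdots,$$
where $\ep_j\in\{0,1\}^{m+k}$ has $l$th coordinate zero unless $j\in J_{\tau_l}$. The factors after the $j$th have a product of norm $\lesssim2^{-j}$. So $P$ is compact and is covered by $O(r^{-|\tau|})$ Kor\'anyi balls of radius $r$. It projects onto $F=\prod_{l\ge1}C_{\tau_l}$.

Let $E^0=P*(\{0\}\times C_{\tau_0})$. As the $t$-axis is central, $E^0$ is covered by $O(r^{-|\tau|-2\tau_0})$ Kor\'anyi balls of radius $r$. Its fiber over each point of $F$ contains a translate of $C_{\tau_0}$. Lemma \ref{facts}(b) gives
\begin{equation}\label{E0}
\dim_\R E^0\ge|\tau|+\tau_0,\qquad\dim_\Heis E^0\ge|\tau|+2\tau_0.
\end{equation}

\emph{Step 2: the parameters.} Let $w=k+m-s$, and choose
$$\tau_0=\clip{(b(s)-w)/2},\qquad|\tau|=b(s)-2\tau_0.$$
Then $0\le|\tau|\le m+k$ and $|\tau|+\tau_0=\beta_s$. If $\tau_0<1$, then $|\tau|\le w$, and we require $\tau_l=0$ for $m-s<l\le m$. If $s<m$, we also require $\tau_1=\min\{1,|\tau|\}$.

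Let $\Delta\subseteq\V$ be the unit cube in the coordinates $x_{m-s+1},\dots,x_m$. We claim that $E^0*\Delta$ is covered by $O(r^{-s-b(s)})$ Kor\'anyi balls of radius $r$. If $\tau_0<1$, the elements of $E^0$ commute with those of $\Delta$. Then $(a,x)\mapsto a*x$ is Lipschitz on $E^0\times\Delta$, and the claim follows. If $\tau_0=1$, we note that $E^0*\Delta\subseteq\Delta\times F\times[-C,C]$, and that the part of this set over an $r$-ball of $\R^{2n}$ is covered by $O(r^{-2})$ Kor\'anyi balls of radius $r$.

\emph{Step 3: the mapping.} Let $x_0=0$ if $s=m$, and $x_0=(1,0,\dots,0)\in\V$ if $s<m$. Define
$$E_s=x_0*E^0*x_0^{-1}=\{(y,z,t-4x_0\cdot y):(y,z,t)\in E^0\}.$$
The set $A=E_s*x_0*\Delta=x_0*E^0*\Delta$ is isometric to $E^0*\Delta$. As $s+b(s)=Q-p(1-s/\alpha)$, Lemma \ref{assouad} applies to $A$ with $h=s/\alpha$ and yields a map $f_s$. For each $a\in E_s$, the set $A\cap(a*\V)$ contains an $s$-dimensional cube. Hence $\dim f_s(a*\V)\ge\alpha$.

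\emph{Step 4: the dimension of $E_s$.} The set $E_s$ is the image of $E^0$ under an invertible linear map. So \eqref{E0} gives the first bound in \eqref{goal}, and also the second when $s=m$. Let $s<m$, so that $w\ge1$.

If $\beta_s\le1$, then $\tau_1=\beta_s$ and all other parameters vanish. Thus $E_s$ consists of the points with $y_1=u\in C_{\beta_s}$, $t=-4u$, and all other coordinates zero. The Kor\'anyi distance on this set is comparable to $|u-u'|^{1/2}$, so $\dim_\Heis E_s=2\beta_s$.

If $\beta_s>1$, then $\tau_1=1$. The $y_1$-axis is central in $\V^\perp$. Hence for each $\zeta\in\prod_{l\ge2}C_{\tau_l}$ there is $t_0$ such that $E_s$ contains
$$\{(u,\zeta,t_0+c-4u):u\in[0,1],\ c\in C_{\tau_0}\}.$$
On this set the Kor\'anyi distance is comparable to $|u-u'|+|t-t'|^{1/2}$. Its slice at each height $t\in[t_0-3,t_0]$ is a similar copy of $C_{\tau_0}$. This interval of heights has dimension $2$ in the metric $|t-t'|^{1/2}$. Two applications of Lemma \ref{facts}(b) give
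$$\dim_\Heis E_s\ge(|\tau|-1)+2+\tau_0=\beta_s+1.$$
This proves \eqref{goal}.
\end{proof}

\begin{remark}\label{compare}
We verify the comparisons made in the introduction. We have
$$\beta_s\le b(s),\qquad\beta_s\le\max\{\tfrac12(b(s)+2n-m-s),\ b(s)-1\},\qquad b(s)\le b(m)<2n+2-m.$$
So $\beta$ is always smaller than the second term in \eqref{old}. It equals $b(m)$ exactly when $b(m)\le k$.

Put $c=1/\ell=b(m)-b(m-1)$, and note that $\beta_m\ge\max\{b(m)/2,\,b(m)-1\}$. If $c\ge1$ or $b(m-1)\le c$, then $\beta_s\le\beta_m$ and $\beta_s+\clip{\beta_s}\le b(m)$ for all $s<m$. The condition $b(m-1)\le c$ means $(m-2)c\le p-Q$. One of the two conditions therefore holds for every $\alpha$ when $p\ge Q+m-2$.

If instead $Q<p<Q+m-2$, choose $\alpha$ so that $c$ is slightly larger than $(p-Q)/(m-2)$. This $\alpha$ is admissible, and $c<b(m-1)<1$. Then $\beta_{m-1}=b(m-1)$, and $\gamma\ge2b(m-1)>b(m)$.
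\end{remark}

\section{Open problems and questions}\label{questions}

All our results concern the supercritical range $p>Q$. In Euclidean space, Hencl and Honz\'ik \cite{HH} have also treated smaller exponents.

\begin{question}
What is the sharp form of Theorem \ref{main} when $\alpha<p\le Q$?
\end{question}

The mappings in Theorem \ref{sharp} take values in Euclidean space and are not homeomorphisms.

\begin{question}
Can the exponents $\beta$ and $\gamma$ be approached by quasiconformal self-maps of $\Heis^n$ with upper gradients in $L^p_{\rm loc}$?
\end{question}

Our proof uses that the center of $\Heis^n$ is one-dimensional, so that a ball projects to a slab that is thin in only one direction.

\begin{question}
What are the sharp exponents for left cosets of horizontal subgroups in other Carnot groups?
\end{question}

\end{document}
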